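# Smooth and analytic approximation of norms on nonseparable Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that if a weakly compactly generated Banach space has one equivalent $C^k$ norm, then the $C^k$ norms are dense among all its equivalent norms. On every Hilbert space, and on every $L_p(\mu)$ with $p$ even, the real-analytic norms are dense. On $C[0,\alpha]$, for every ordinal $\alpha$, the $C^\infty$ norms are dense.

## 1. Introduction

All spaces are real, derivatives are Fréchet derivatives, and $k\in\{1,2,\dots,\infty\}$. A norm is called $C^k$, or analytic, if it is so away from the origin. A norm $f$ *can be approximated* by norms of a given class if for every $\varepsilon>0$ the class contains a norm $N$ with $f\le N\le(1+\varepsilon)f$.

The following problem goes back to Deville, Godefroy and Zizler [5]; see the introduction of [8].

> If a Banach space has one equivalent $C^k$ norm, can every equivalent norm be approximated by $C^k$ norms?

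### Previous results

- For $k=1$ the answer is yes if $X^*$ has a dual locally uniformly rotund (LUR) norm [5, §II.4]. This covers weakly compactly generated (WCG) spaces with a $C^1$ norm, but not $C[0,\omega_1]$.
- For separable spaces the answer is yes, by Hájek and Talponen [9], following Deville, Fonf and Hájek [3, 4]. Analytic norms are dense on $\ell_p$ and $L_p[0,1]$ for even $p$ [3].
- For nonseparable spaces and $k\ge2$, Fabian, Hájek and Zizler [6] treated strongly lattice norms on $c_0(\Gamma)$. Bible and Smith [2] treated all norms on $c_0(\Gamma)$. Smith and Troyanski [11] added certain spaces with symmetric bases and certain $C(K)$ spaces. All these spaces are isomorphically polyhedral. To my knowledge, the problem was open for every nonseparable reflexive space with a $C^2$ norm, including $\ell_2(\omega_1)$.
- Hájek and Procházka [8] constructed one LUR norm that is a limit of $C^k$ norms on each WCG space with a $C^k$ norm, and on $C[0,\alpha]$. They point out that it is unknown whether even the $C^1$ norms are dense on $C[0,\alpha]$.
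- Wang [13] recently proved that continuous functions on nonseparable spaces with a separating polynomial have analytic approximations. That construction does not preserve convexity.

### New results

**Theorem A.** *Let $X$ be a WCG Banach space, for example a reflexive space, with an equivalent $C^k$ norm. Then every equivalent norm on $X$ can be approximated by $C^k$ norms.*

**Theorem B.** *Let $X$ be a Banach space with an equivalent norm some even power of which is a polynomial. Then every equivalent norm on $X$ can be approximated by analytic norms. In particular, this holds for all Hilbert spaces and all $L_p(\mu)$ with $p$ even.*

**Theorem C.** *For every ordinal $\alpha$, every equivalent norm on $C[0,\alpha]$ can be approximated by $C^\infty$ norms.*

Theorem A contains the Hájek–Talponen theorem and the smooth part of the Bible–Smith theorem. Theorem B removes separability from the analytic results of [3] quoted above. Theorem C answers the density question recorded in [8]. The problem for arbitrary Banach spaces is not settled here.

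### Method

The key idea of [13] is to work with functions that depend, near each point, on finitely many coordinates and on the norm. Uncountably many such local pieces can then be summed analytically, using monomials in the coordinates as weights.

In [13] this local form comes from cut-offs and partitions of unity. We obtain it instead from a convex optimization problem in which only finitely many constraints are locally active. This gives Theorem A. For Theorem B we carry out Wang's summation in norms that dominate the Hessian of each error by the Hessian of a convex polynomial. For Theorem C we prove a convex version of localization by nonzero coordinates.

Covering the dual ball by small pieces of a smooth dual ball is an idea from [3, 9]. Section 2 is a version of the standard smoothing of locally finite suprema, as in [1, 9]. The use of jumps in Section 5 goes back to Talagrand [12] and Haydon [10].

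## 2. Smoothing suprema

Throughout, $|\cdot|$ is a fixed norm on $X$, $U$ is its open unit ball, and $B^*$ is the closed dual ball. For bounded $A\subset X^*$ put $h_A(x)=\sup_{z\in A}\langle z,x\rangle$.

Let $\mathcal F$ be a family of $C^\infty$ functions on a Banach space. We write $\mathcal S(\mathcal F)$ for the class of functions that near each point have the form $b(\phi_1,\dots,\phi_m)$, with $\phi_j\in\mathcal F$ and $b\in C^\infty(\mathbb R^m)$. It is enough that $b$ be defined near the relevant point.

In this section $\mathcal S$ is either $C^k$ or a class $\mathcal S(\mathcal F)$. For an open convex set $V$, let $\mathcal C(V)$ be the set of uniform limits on $V$ of convex functions of class $\mathcal S$. It is a uniformly closed convex cone containing the constants.

**Lemma 1.** *Let $(g_i)\subset\mathcal C(V)$ be equi-Lipschitz with finite supremum $g$, and let $0<\eta_i\le\eta$. Suppose that for each $x\in V$ there is $\delta>0$ such that*
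$$\{i:\ g_i(x)+\eta_i>g(x)-\delta\}\quad\text{is finite.}\tag{1}$$
*Then there is a convex $G$ of class $\mathcal S$ with $g\le G\le g+\eta$.*

*Proof.* Choose convex $\tilde g_i\in\mathcal S$ with $g_i+\eta_i/2\le\tilde g_i\le g_i+\eta_i$. Let $\theta$ be convex and $C^\infty$, with $\theta=0$ on $(-\infty,0]$ and $\theta(1)=1$. Put
$$\Phi(x,t)=\sum_i\theta\big(2(\tilde g_i(x)-t)/\eta_i\big)\in[0,\infty].$$
This function is convex, and nonincreasing in $t$.

If $t\ge g(x)$, then (1) and the equi-Lipschitz property show that all but finitely many terms vanish on a neighbourhood of $(x,t)$. At such a point, $\partial_t\Phi<0$ whenever $\Phi>0$.

By (1) the supremum $g(x)$ is attained, so $\Phi(x,g(x))\ge1$. Also $\Phi(x,g(x)+\eta)=0$. Hence $\{\Phi=1\}$ is the graph of a function $G$ with $g\le G\le g+\eta$, and $\{\Phi\le1\}$ is its epigraph. Thus $G$ is convex. By the implicit function theorem, $G$ is locally a $C^\infty$ function of finitely many $\tilde g_i$. ∎

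A compact Hausdorff space $A$ has *finite height* if its Cantor–Bendixson derivative $A^{(N)}$ is empty for some finite $N$. This property passes to closed subsets, finite products and continuous images. The *rank* $r(u)$ of $u\in A$ is the largest $r$ with $u\in A^{(r)}$.

**Lemma 2.** *Let $g$ be the finite supremum of an equi-Lipschitz family in $\mathcal C(V)$. Then $g\in\mathcal C(V)$ in each of the following cases.*

*(a) The family $(g_u)$ is indexed by a compact space of finite height, and $u\mapsto g_u(x)$ is upper semicontinuous for every $x$.*

*(b) The family is a sequence, and for every $x$ there is $m$ with $g_m(x)\ge\limsup_n g_n(x)$.*

*Proof.* Fix $\eta>0$.

(a) Put $g'_u=g_u+2\eta r(u)$, $g'=\sup g'_u$ and $\eta_u=\eta$. Suppose infinitely many $u$ satisfy $g'_u(x)+\eta>g'(x)-\eta/2$. Infinitely many of them have the same rank $r$, and these accumulate at a point $v$ of rank at least $r+1$. Upper semicontinuity gives $g'_v(x)\ge g'(x)+\eta/2$, which is impossible. So Lemma 1 applies, and yields $g\le G\le g+2N\eta$.

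(b) Put $g'_n=g_n+\eta/n$, $g'=\sup g'_n$ and $\eta_n=\eta/n$. Then
$$\limsup_n\,(g'_n(x)+\eta_n)\le g_m(x)\le g'(x)-\eta/m.$$
So Lemma 1 applies, and yields $g\le G\le g+2\eta$. ∎

**Lemma 3.** *If an equivalent norm $f$ is a uniform limit on $U$ of convex $C^k$ (respectively analytic) functions, then $f$ can be approximated by $C^k$ (respectively analytic) norms.*

*Proof.* After scaling, $f\ge2|\cdot|$. Take such a function $G$ with $f\le G\le f+\eta$, where $\eta<1$. We may assume that $G$ is even. The set $W=\{x\in U:G(x)\le1\}$ lies between $\{f\le1-\eta\}$ and $\{f\le1\}$. Its Minkowski functional $N$ is therefore a norm with $f\le N\le f/(1-\eta)$.

If $G(x)=1$, then $DG(x)x\ge G(x)-G(0)>0$. The implicit function theorem, applied to $G(x/t)=1$, shows that $N$ has the required smoothness. ∎

## 3. Proof of Theorem A

Let $|\cdot|$ be $C^k$. In this section $\mathcal C(U)$ refers to either of two classes:

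- the class $\mathcal S=C^k$;
- in the *polynomial case*, where $Q=|\cdot|^d$ is a polynomial, the class $\mathcal S=\mathcal S(\mathcal F_Q)$, where $\mathcal F_Q=X^*\cup\{Q(\cdot-a):a\in X\}$.

On $X^*$ we use the class $\mathcal S(X)$, regarding elements of $X$ as functionals on $X^*$.

**Lemma 4.** *Let $\Psi:X^*\to\mathbb R$ be a uniform limit of convex functions of class $\mathcal S(X)$. Let $u\in X^*$ and $\varepsilon>0$. Then*
$$\varphi(x)=\sup\{\langle z,x\rangle-\Psi(z):z\in u+\varepsilon B^*\}$$
*belongs to $\mathcal C(U)$.*

*Proof.* We may assume that $\Psi$ is itself convex and of class $\mathcal S(X)$. Then $D\Psi(z)\in X$ for every $z$. Being the supremum of its tangents, $\Psi$ is weak\* lower semicontinuous.

Fix $\eta>0$. Choose a convex nondecreasing $\kappa\in C^\infty(\mathbb R)$, constant on a neighbourhood of $(-\infty,0]$, with $t\le\kappa(t)\le t+\eta$ for $t\ge0$. The function
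$$q(x)=\langle u,x\rangle+\varepsilon\kappa(|x|)$$
is convex and $C^k$ on $X$. Its conjugate $q^*$ takes values in $[-\varepsilon\eta,0]$ on $u+\varepsilon B^*$ and is $+\infty$ elsewhere. Hence the convex Lipschitz function
$$\tilde\varphi(x)=\max_{z\in X^*}\big[\langle z,x\rangle-q^*(z)-\Psi(z)\big]$$
is within $\varepsilon\eta$ of $\varphi$. The maximum is attained by weak\* compactness, and every maximizer is a subgradient of $\tilde\varphi$ at $x$. We show that $\tilde\varphi\in\mathcal S$.

The function $\Psi$ is convex and differentiable, and the rest of the objective is concave. So $z$ is a maximizer if and only if it is one after $\Psi$ is replaced by its tangent at $z$. This says that $z$ maximizes $w\mapsto\langle w,x-D\Psi(z)\rangle-q^*(w)$, or equivalently that
$$z=Dq\big(x-D\Psi(z)\big).\tag{2}$$
Fix $x_0$ and a maximizer $z_0$ at $x_0$.

*The case $k=1$.* With $b=D\Psi(z_0)$, the tangent inequality gives
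$$\tilde\varphi(x)\le q(x-b)+\langle z_0,b\rangle-\Psi(z_0),$$
with equality at $x_0$. So $\tilde\varphi$ is Fréchet differentiable at $x_0$. A continuous convex function that is everywhere Fréchet differentiable is $C^1$.

*The case $k\ge2$.* Near $z_0$ write $\Psi(z)=\psi(J^*z)$, where $J:\mathbb R^m\to X$ is linear and injective and $\psi$ is $C^\infty$. Since $J^*$ is onto, $\psi$ is convex near $J^*z_0$. Put $F(x,\lambda)=q(x-J\lambda)$ and consider the equation
$$\lambda-\nabla\psi\big(-\nabla_\lambda F(x,\lambda)\big)=0.\tag{3}$$
We have $-\nabla_\lambda F=J^*Dq(x-J\lambda)$. So by (2), equation (3) holds at $x_0$ with $\lambda_0=\nabla\psi(J^*z_0)$.

The Jacobian in $\lambda$ at this point is $I+\nabla^2\psi\,\nabla^2_\lambda F$. It is invertible, because a product of two positive semidefinite matrices has nonnegative eigenvalues. Hence (3) has a $C^{k-1}$ solution $\lambda(x)$ near $x_0$ with $\lambda(x_0)=\lambda_0$.

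The map $z(x)=Dq(x-J\lambda(x))$ is $C^{k-1}$, and $z(x_0)=z_0$. For $x$ near $x_0$, equation (3) gives $D\Psi(z(x))=J\lambda(x)$, so $z(x)$ satisfies (2). Thus $z(\cdot)$ is a norm-continuous selection of subgradients. It follows that $D\tilde\varphi=z$, so $\tilde\varphi$ is $C^k$.

*The polynomial case.* By Lagrange interpolation in $\lambda$,
$$Q(x-J\lambda)=\sum_j\ell_j(\lambda)\,Q(x-J\lambda_j)$$
for finitely many points $\lambda_j$ and polynomials $\ell_j$. Also $\kappa(|\cdot|)$ is a $C^\infty$ function of $Q$. So $F(x,\lambda)$ is a $C^\infty$ function of $\lambda$ and of $\phi(x)$, where $\phi$ is a finite tuple from $\mathcal F_Q$.

Solving (3) with $\phi(x)$ as the parameter shows that $\lambda(x)$ is locally a $C^\infty$ function of $\phi(x)$. The same is then true of $\sigma(x)=-\nabla_\lambda F(x,\lambda(x))$ and of
$$\tilde\varphi(x)=F(x,\lambda(x))+\sigma(x)\cdot\lambda(x)-\psi(\sigma(x)).\qquad∎$$

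**Proposition 5.** *If $X$ is WCG, then every equivalent norm $f$ belongs to $\mathcal C(U)$.*

*Proof.* A WCG space with a Fréchet smooth norm has a shrinking Markushevich basis [7, Theorem 6.3]. This is a biorthogonal system $(e_\gamma,e_\gamma^*)$ whose two linear spans are norm dense in $X$ and in $X^*$. Consequently
$$E=\{0\}\cup\{\pm e_\gamma/|e_\gamma|\},\qquad E'=\{0\}\cup\{\pm e^*_\gamma/|e^*_\gamma|\}$$
are compact in the weak and weak\* topologies respectively, with $0$ as the only possible accumulation point.

Put $D_n=2^{-n}(E+\dots+E)$ with $4^n$ summands, and define $D_n'$ from $E'$ in the same way. These sets are compact of finite height in the respective topologies. They contain $0$ and increase with $n$. Their unions are norm dense in $X$ and in $X^*$.

Let $K$ be the dual ball of $f$, so that $f=h_K$. Fix $\varepsilon>0$. Define
$$\Psi_n(z)=\max_{a\in D_n}\,[\langle z,a\rangle-f(a)],\qquad z\in X^*.$$
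This function is nonnegative, weak\* lower semicontinuous, and zero on $K$. The bracket is weakly upper semicontinuous in $a$. By Lemma 2(a), applied on $X^*$ with the class $\mathcal S(X)$, the function $\Psi_n$ satisfies the hypothesis of Lemma 4.

Put $A_n=D_n'\cap(K+\varepsilon B^*)$, a nonempty weak\* compact set of finite height. Define
$$\varphi_{n,u}(x)=\max_{w\in\varepsilon B^*}\,[\langle u+w,x\rangle-\Psi_n(u+w)],\qquad f_n=\sup_{u\in A_n}\varphi_{n,u}.$$
For $u\in A_n$ these functions are $L$-Lipschitz, where $L=\sup_{z\in K}|z|+2\varepsilon$. The bracket is jointly weak\* upper semicontinuous in $(u,w)$, so $u\mapsto\varphi_{n,u}(x)$ is upper semicontinuous. Lemmas 4 and 2(a) give $f_n\in\mathcal C(U)$. Moreover:

1. $f_n\le f+2\varepsilon$ on $U$. Indeed, $\Psi_n\ge0$ and $u+w\in K+2\varepsilon B^*$.
2. $\limsup_n f_n(x)\le f(x)$ for every $x$. Indeed, the definition of $\Psi_n$ gives $f_n(x)\le f(a)+L|x-a|$ for all $a\in D_n$.
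3. For every $x$ there is $m$ with $f_m(x)\ge f(x)$. Indeed, take $z\in K$ with $\langle z,x\rangle=f(x)$, and take $m$ and $u\in D_m'$ with $|z-u|\le\varepsilon$. Then $u\in A_m$ and $\Psi_m(z)=0$.

By Lemma 2(b), $\sup_nf_n\in\mathcal C(U)$. This function lies between $f$ and $f+2\varepsilon$ on $U$, and $\varepsilon$ was arbitrary. ∎

Theorem A follows from Proposition 5 and Lemma 3.

## 4. Proof of Theorem B

Let $Q=|\cdot|^d$ be a polynomial. The derivative of $|\cdot|$ is Lipschitz on the unit sphere, so $X$ is uniformly smooth. It is therefore superreflexive, and in particular WCG. By Proposition 5 and Lemma 3, it suffices to prove the following.

**Proposition 6.** *Every convex function $G$ of class $\mathcal S(\mathcal F_Q)$ on $U$ is a uniform limit of convex analytic functions.*

We use [13, Lemma 4.4]: for superreflexive $X$ there are $p<\infty$, a bounded linear map $x\mapsto(x_\gamma)\in\ell_p(\Gamma)$, and vectors $v_\gamma\in X$ such that
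$$x\in\overline{\operatorname{span}}\{v_\gamma:x_\gamma\ne0\}\quad\text{for every }x\in X.\tag{4}$$
In a Hilbert space, take the coordinates in an orthonormal basis.

We may assume that $p$ is an even integer and that the map has norm at most one. For finite $S\subset\Gamma$ put $\pi_S(x)=\prod_{\gamma\in S}x_\gamma^p$. As in [13, Lemma 3.8],
$$\sum_S\pi_S(x)=\prod_\gamma(1+x_\gamma^p)\le 3\qquad(x\in U).\tag{5}$$

### 4.1. Controlled norms

In this section $F'$ and $F''$ stand for $DF(x)y$ and $D^2F(x)[y,y]$, where $x\in U$ and $y\in X$. Polynomials are continuous. A *control* is a polynomial $R$ that is convex on $U$. For $F\in C^2(U)$, let $\|F\|_R$ be the infimum of the numbers $c>0$ such that
$$|F|\le c,\qquad|F'|\le c\sqrt{R''},\qquad|F''|\le cR''\qquad\text{for all }x,y.$$
It is $\infty$ if there is no such $c$. The definition and the product and chain rules give the following.

- If $\|F\|_R\le c$, then $F+cR$ is convex.
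- Adding another control to $R$ does not increase $\|F\|_R$.
- $\|F_1F_2\|_R\le4\|F_1\|_R\|F_2\|_R$.
- If all $\|F_j\|_R$ are finite, then $\|b(F_1,\dots,F_m)\|_R\le C\|b\|_{C^2}$. Here the $C^2$ norm is taken on a compact cube containing the range, and $C$ does not depend on $b$.

Let $\mathcal A_R$ consist of those $F\in C^2(U)$ with $\|F\|_R<\infty$ that are $\|\cdot\|_R$-limits of polynomials. Put $\mathcal A=\bigcup_R\mathcal A_R$. Any finitely many members of $\mathcal A$ lie in a common $\mathcal A_R$. By the facts above and the $C^2$ Weierstrass theorem, a $C^\infty$ function of finitely many members of $\mathcal A$ belongs to $\mathcal A$.

**Lemma 7.** *Let $(S_i)$ be distinct subsets of $\Gamma$ of the same finite size, and put $\pi_i=\pi_{S_i}$. Let $\phi_i=(\phi_{i1},\dots,\phi_{im})$ be tuples from $\mathcal F_Q$ with $|\phi_{ij}|\le M$ on $U$. Let $r_i\in C^\infty(\mathbb R^m)$ form a bounded set in $C^3([-M,M]^m)$. If the sum $F=\sum_i\pi_i\,r_i(\phi_i)$ is locally finite on $U$, then $F\in\mathcal A$.*

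*Proof.* Suppose first that $\rho_i$ are polynomials on $\mathbb R^m$ taken from a finite set. Then $\sum\pi_i\rho_i(\phi_i)$ is a polynomial, and it can be differentiated termwise in every direction. Indeed, its terms have bounded degree, and by (5) their absolute values have a bounded sum on $U$. For polynomials of bounded degree, interpolation and polarization express each value, directional derivative and value of an associated multilinear form as a fixed finite combination of values on $U$.

Below, $C$ denotes constants independent of $i$, $x$ and $y$. Put
$$a_i=\sum_j\big((\phi_{ij}')^2+\phi_{ij}''\big),\qquad e_i=\sum_{\gamma\in S_i}x_\gamma^{p-2}y_\gamma^2\,\pi_{S_i\setminus\{\gamma\}}(x),\qquad R_0(x)=\sum_\gamma x_\gamma^p.$$
All members of $\mathcal F_Q$ are convex, so $\phi_{ij}''\ge0$. Differentiating the product $\pi_i$, and using Cauchy–Schwarz and (5), we get
$$(\pi_i')^2\le C\pi_ie_i,\qquad|\pi_i''|\le Ce_i,\qquad\sum_ie_i\le CR_0''.$$

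The polynomial $H_i=\sum_j(\phi_{ij}+M+1)^2$ satisfies $0\le H_i\le C$, $(H_i')^2\le Ca_i$ and $H_i''\ge2a_i$ on $U$. Therefore
$$(\pi_iH_i)''\ge2\pi_ia_i-C\sqrt{\pi_ia_ie_i}-Ce_i\ge\pi_ia_i-C_1e_i.$$
For large $C_2$, the polynomial $R=\sum_i\pi_iH_i+C_2R_0$ is thus a control, with
$$R''\ge\sum_i(\pi_ia_i+e_i).\tag{6}$$

If $r$ has $C^2$ norm at most $\delta$ on $[-M,M]^m$, then $w=\pi_i\,r(\phi_i)$ satisfies
$$|w|\le\delta\pi_i,\qquad|w'|\le C\delta\sqrt{\pi_i}\sqrt{\pi_ia_i+e_i},\qquad|w''|\le C\delta(\pi_ia_i+e_i).$$
By (5), (6) and Cauchy–Schwarz, summing these bounds over $i$ gives $C\delta$, $C\delta\sqrt{R''}$ and $C\delta R''$ respectively. In particular $\|F\|_R<\infty$.

Given $\delta>0$, the Arzelà–Ascoli and Weierstrass theorems provide polynomials $\rho_i$, taken from a finite set, with $\|r_i-\rho_i\|_{C^2}\le\delta$. The same bounds give $\|F-\sum\pi_i\rho_i(\phi_i)\|_R\le C\delta$. ∎

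Fix $\chi\in C^\infty(\mathbb R,[0,1])$ with $\chi=0$ on $(-\infty,\frac14]$ and $\chi=1$ on $[\frac12,\infty)$. Put $\zeta=1-\chi$.

**Lemma 8.** *Let $G$ be of class $\mathcal S(\mathcal F_Q)$ on $U$. There are functions $W_n\ge0$ with $W_n\in\mathcal A$, $W_nG\in\mathcal A$ and $U=\bigcup_n\{W_n\ge1\}$.*

*Proof.* Consider indices $i=(S,c,t,\tau)$. Here $S\subset\Gamma$ is finite, $c$ is a rational combination of $\{v_\gamma:\gamma\in S\}$, and $t,\tau$ are positive rationals. Put
$$w_i(x)=\zeta\big(Q(x-c)/t\big)\prod_{\gamma\in S}\chi(x_\gamma^2/\tau).$$
Call $i$ *good* if $G$ agrees on $U\cap\{w_i\ne0\}$ with a single expression $b(\phi_1,\dots,\phi_m)$, where $\phi_j\in\mathcal F_Q$ and $b\in C^\infty(\mathbb R^m)$.

Every $x\in U$ has $w_i(x)=1$ for some good $i$. To see this, choose $t$ so that $G$ has such an expression on the ball of radius $2t^{1/d}$ about $x$. By (4), choose $S\subset\{\gamma:x_\gamma\ne0\}$ and $c$ with $Q(x-c)\le t/4$. Finally take $\tau$ small.

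The function $\chi(s^2/\tau)/s^p$ extends smoothly across $s=0$. So for good $i$ we can write, on $U$,
$$w_i=\pi_S\,r_i(\phi_i),\qquad w_iG=\pi_S\,\tilde r_i(\phi_i),$$
where $\phi_i$ is a finite tuple from $\mathcal F_Q$ and $r_i,\tilde r_i$ are $C^\infty$.

For each $S$ there are only countably many indices; number them. Split the good indices into countably many classes $I_n$ according to the following data:

- this number, the size $|S|$, and $\tau$;
- the length $m$ of $\phi_i$, and an integer bound $M$ for its entries on $U$;
- an integer bound for the $C^3$ norms of $r_i$ and $\tilde r_i$ on $[-M,M]^m$.

Within a class the sets $S$ are distinct. Each point has a neighbourhood on which only finitely many $\gamma$ can satisfy $x_\gamma^2>\tau/4$. Hence the sum $W_n=\sum_{i\in I_n}w_i$ is locally finite. Lemma 7 applies to both $W_n$ and $W_nG$. ∎

### 4.2. Proof of Proposition 6

Choose polynomials $P_n\in\mathcal A$ with $|P_n-W_n|\le\frac18$ on $U$, and put $G_n=\chi(P_n)G$. Let $\beta\in C^\infty(\mathbb R)$ equal $1/t$ for $t\ge\frac18$. Then
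$$G_n=\chi(P_n)\,\beta(W_n)\,W_nG\in\mathcal A.$$
At each point of $U$ some $P_l$ is at least $\frac78$. Telescoping therefore gives the pointwise finite sum
$$G=\sum_nF_n,\qquad F_n=G_n\prod_{j<n}\zeta(P_j).$$

We now use Gaussian regularization with the weights of [13, Theorem 3.12]. Let $\mathbb B\supset U$ be a bounded open ball in the complexification of $X$, and let $\|\cdot\|_{\mathbb B}$ be the supremum norm on it. Put $c_j=2^{-j}/(1+\|P_j\|_{\mathbb B}^2)$. The entire functions
$$\zeta_\lambda(t)=\sqrt{\lambda/\pi}\int_{\mathbb R}\zeta(s)e^{-\lambda(t-s)^2}\,ds$$
converge to $\zeta$ in $C^2(\mathbb R)$ as $\lambda\to\infty$. Since $0\le\zeta\le1$ and $\zeta=0$ on $[\frac12,\infty)$,
$$\begin{aligned}|\zeta_\lambda(t)|&\le e^{\lambda(\operatorname{Im}t)^2}&&\text{for all }t\in\mathbb C,\\ |\zeta_\lambda(t)|&\le e^{\lambda(\operatorname{Im}t)^2-\lambda/16}&&\text{if }\operatorname{Re}t\ge\tfrac34.\end{aligned}\tag{7}$$

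Fix $\eta>0$. Choose a control $R_n$ with $G_n,P_1,\dots,P_{n-1}\in\mathcal A_{R_n}$, and put $\delta_n=\eta2^{-n}/(1+\|R_n\|_{\mathbb B})$. Choose a polynomial $\tilde G_n$ sufficiently close to $G_n$ in $\|\cdot\|_{R_n}$. Then choose
$$\lambda_n\ge n\big(n+\log(1+\|\tilde G_n\|_{\mathbb B})\big)$$
so large that the entire function
$$\tilde F_n=\tilde G_n\prod_{j<n}\zeta_{\lambda_nc_j}(P_j)$$
satisfies $\|\tilde F_n-F_n\|_{R_n}\le\delta_n$. Define
$$\tilde G=\sum_n(\tilde F_n+\delta_nR_n)=G+\sum_n(\tilde F_n-F_n+\delta_nR_n).$$
Each term of the last series is convex and is bounded on $U$ by $\eta2^{-n}$. So $\tilde G$ is convex and $|\tilde G-G|\le\eta$.

It remains to prove analyticity. Fix $x_0\in U$ and $l$ with $P_l(x_0)\ge\frac78$. The function $\Sigma=\sum_jc_j(\operatorname{Im}P_j)^2$ is continuous on $\mathbb B$ and vanishes on $U$. So on some complex neighbourhood of $x_0$ we have $\operatorname{Re}P_l>\frac34$ and $\Sigma<c_l/32$. On that neighbourhood, (7) gives
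$$|\tilde F_n|\le\|\tilde G_n\|_{\mathbb B}\,e^{-\lambda_nc_l/32}\le e^{-n}\qquad\text{for }n>\max(l,32/c_l).$$
The series $\sum\delta_nR_n$ converges uniformly on $\mathbb B$. Hence $\tilde G$ extends holomorphically near $x_0$. This proves Proposition 6 and Theorem B. ∎

## 5. Proof of Theorem C

Let $\Omega=[0,\alpha]$, and let $X=C(\Omega)$ with the supremum norm, so that $X^*=\ell_1(\Omega)$. Now $\mathcal C(U)$ refers to $\mathcal S=C^\infty$. By Lemma 2(a), $\mathcal C(U)$ is closed under finite maxima of Lipschitz members. The next lemma holds in any Banach space.

**Lemma 9.** *Let $(\Delta_\gamma)_{\gamma\in\Gamma}$ be equi-Lipschitz affine functions with $(\Delta_\gamma(x))\in c_0(\Gamma)$ for all $x$. Let $(h_F)\subset\mathcal C(U)$ be an equi-Lipschitz family, indexed by the finite sets $F\subset\Gamma$ and increasing in $F$, with supremum $h$. Suppose that for each $x\in U$ there is a finite $F\subset\{\gamma:\Delta_\gamma(x)\neq0\}$ with $h_F(x)=h(x)$. Then $h\in\mathcal C(U)$.*

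*Proof.* Enumerate as $(m_j,\tau_j)_{j\ge1}$ all pairs consisting of a positive integer and a positive rational. For $|F|\le m_j$ put
$$b_{j,F}=\sum_{\gamma\in F}(|\Delta_\gamma|-\tau_j),\qquad b_j=\max_{|F|\le m_j}b_{j,F}\ge0.$$
The sets of size at most $m_j$ form a compact subspace of $\{0,1\}^\Gamma$ of finite height. On it, $F\mapsto b_{j,F}(x)$ is upper semicontinuous. Hence $b_j\in\mathcal C(U)$ by Lemma 2(a).

Let $M_j\ge\tau_j$ bound the absolute values on $U$ and the Lipschitz constants of all $b_{j,F}$. Given $\eta>0$, put $\varepsilon_j=\eta2^{-j}/M_j$ and $b=\sum_j\varepsilon_jb_j$, so that $0\le b\le\eta$. Define
$$\begin{aligned}g_{j,F}&=h_F+\varepsilon_j(b_{j,F}+\tau_j/4)+\sum_{l\ne j}\varepsilon_lb_l\\&=h_F+b+\varepsilon_j(b_{j,F}-b_j+\tau_j/4).\end{aligned}$$
The first expression shows that these functions form an equi-Lipschitz family in $\mathcal C(U)$. Let $g$ be their supremum, and put $\eta_{j,F}=\varepsilon_j\tau_j/4$. We check (1) at $x\in U$.

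For small rational $\tau>0$, the set $F=\{\gamma:|\Delta_\gamma(x)|>\tau\}$ satisfies $h_F(x)=h(x)$. If $\tau_j=\tau$ and $m_j\ge|F|$, then also $b_{j,F}(x)=b_j(x)$. Hence $g(x)\ge h(x)+b(x)+2\delta$ for some $\delta>0$.

Now suppose that $g_{l,E}(x)+\eta_{l,E}>g(x)-\delta$. Then
$$\varepsilon_l\big(b_{l,E}(x)-b_l(x)+\tau_l/2\big)>\delta.$$
This forces $\varepsilon_l\tau_l>2\delta$, which leaves finitely many $l$. For each $\gamma\in E$ it also gives
$$|\Delta_\gamma(x)|-\tau_l=b_{l,E}(x)-b_{l,E\setminus\{\gamma\}}(x)\ge b_{l,E}(x)-b_l(x)>-\tau_l/2.$$
This leaves finitely many $E$. Lemma 1 now yields a convex $C^\infty$ function between $h$ and $h+2\eta$. ∎

**Lemma 10.** *Let $A\subset\ell_1(\Omega)$ be nonempty and weak\* compact, and suppose that its elements have at most $N$ atoms. Then $h_A\in\mathcal C(U)$.*

*Proof.* First consider
$$h(x)=\max_{t\in L}\sum_ic_ix(t_i),\tag{8}$$
where $c\in\mathbb R^N$ and $L\subset\Omega^N$ is closed and nonempty.

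Put $\Delta_s(x)=x(s+1)-x(s)$ for $s<\alpha$, and $\Delta_\alpha=1$. For a strictly increasing sequence $(s_n)$, the sequences $(s_n)$ and $(s_n+1)$ have the same limit. Hence $(\Delta_s(x))\in c_0(\Omega)$.

Order $\Omega^N$ coordinatewise. For $s\in\Omega^N$, let $L_s$ be the set of maximal elements of the compact set $\{t\in L:t\le s\}$. Every element of that compact set lies below an element of $L_s$, as one sees by maximizing the coordinates in turn. The antichain $L_s$ is finite, because every sequence in $\Omega^N$ has a nondecreasing subsequence.

For finite $F\subset\Omega$, let $h_F$ be the maximum of the constant $-\|c\|_1$ and the finitely many functions $\sum c_ix(t_i)$ with $t\in L_s$ and $s\in F^N$. Then $h_F\in\mathcal C(U)$, $h_F$ increases with $F$, and $h_F\le h$ on $U$.

Given $x\in U$, let $t\in L$ attain the maximum in (8). Let $s_i$ be the least $s\ge t_i$ with $\Delta_s(x)\ne0$. By continuity and transfinite induction, $x$ is constant on $[t_i,s_i]$. So any $t'\in L_{(s_1,\dots,s_N)}$ with $t'\ge t$ also attains the maximum. Thus $h_F(x)=h(x)$ for $F=\{s_1,\dots,s_N\}$, and Lemma 9 gives $h\in\mathcal C(U)$.

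For general $A$, let $M$ bound the norms of its elements. The set
$$\tilde A=\Big\{(c,t)\in\mathbb R^N\times\Omega^N:\ \|c\|_1\le M,\ \sum_ic_i\delta_{t_i}\in A\Big\}$$
is compact and maps onto $A$. Take a finite $\eta$-net of $\{\|c\|_1\le M\}$. For $c$ in this net, let $L^c$ be the closed set of those $t$ for which $(c',t)\in\tilde A$ for some $c'$ with $\|c'-c\|_1\le\eta$. On $U$, the function $h_A$ is within $\eta$ of the maximum of the finitely many functions (8) given by the pairs $(c,L^c)$ with $L^c\neq\emptyset$. ∎

*Proof of Theorem C.* Let $f=h_K$ be an equivalent norm with dual ball $K$. After scaling, $K\subset B^*$. Fix $\varepsilon>0$ and put
$$V_n=\{w\in\ell_1(\Omega):\ \|w\|_1\le2\varepsilon,\ \ |w([0,s])|\le4/n\text{ for all }s\in\Omega\}.$$
The indicators of the intervals $[0,s]$ are continuous and span a dense subspace of $X$. So $V_n$ is weak\* compact and $h_{V_n}\to0$ pointwise.

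Let $A_n$ consist of the elements of $K+V_n$ with at most $3n+2$ atoms. It contains $0$. It is weak\* compact, since the measures of norm at most $M$ with at most $N$ atoms form a continuous image of $\{\|c\|_1\le M\}\times\Omega^N$. By Lemma 10, the equi-Lipschitz functions $f_n=h_{A_n}$ belong to $\mathcal C(U)$. Since $f_n\le f+h_{V_n}$, we have $f_n\le f+2\varepsilon$ on $U$ and $\limsup_nf_n\le f$.

By Lemmas 2(b) and 3, it remains to find, for each $x$, an $n$ with $f_n(x)\ge f(x)$.

Take $\mu\in K$ with $\langle\mu,x\rangle=f(x)$. Let $\mu'$ be the part of $\mu$ carried by its atoms of absolute mass at most $1/n$. Then $\mu-\mu'$ has at most $n$ atoms. Fix $n$ so large that $\|\mu'\|_1\le\varepsilon$. The order intervals
$$I_j=\{t:\ j/n\le|\mu'|([0,t])<(j+1)/n\},\qquad0\le j\le n,$$
partition $\Omega$. The first point of a nonempty $I_j$ has $|\mu'|$-mass at most $1/n$, and so does the rest of $I_j$. Hence $|\mu'|(I_j)\le2/n$.

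On each $I_j$, move all the mass of the positive part of $\mu'$ to one point of $I_j$ where $x$ is at least its mean with respect to that part. Move the negative part to one point of $I_j$ where $x$ is at most the corresponding mean. Leave $\mu-\mu'$ unchanged. The resulting measure $\nu$ has at most $3n+2$ atoms, and $\langle\nu,x\rangle\ge\langle\mu,x\rangle$.

The difference $w=\nu-\mu$ satisfies $\|w\|_1\le2\varepsilon$, $w(I_j)=0$ and $|w|(I_j)\le4/n$. An interval $[0,s]$ splits at most one $I_j$, so $w\in V_n$. Therefore $\nu\in A_n$ and $f_n(x)\ge f(x)$. ∎
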